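# Maximum efficiency of a Brownian harmonic engine at any driving speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thermodynamic geometry has been used to design efficient cycles for a Brownian particle in a harmonic trap, but the resulting protocols and bounds require slow driving. Here we determine the highest efficiency that this engine can reach in a given cycle time $\tau$, with no restriction on the speed, amplitude or shape of the cycle, or on the damping. If the trap frequency never exceeds $\omega$, the ratio of work output to thermal energy uptake is less than $(\sqrt{1+\epsilon^2}-\epsilon)^2$, where $\epsilon=\pi/\omega\tau$. We give closed-form protocols that approach this value for every cycle time and every friction coefficient. The proof rests on a new weighted isoperimetric inequality. For this working substance, the result answers a question of Frim and DeWeese on nonperturbative efficiency bounds.

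*Introduction.* A single optically trapped colloid can execute Stirling and Carnot cycles [1,2]. Frim and DeWeese [3] optimized such engines within the geometric framework of Brandner and Saito [4]. They computed the thermodynamic metric of the underdamped oscillator, found the best timing of the Carnot cycle, and introduced a more efficient hybrid cycle. They left open both the search for the most efficient cycle and the corrections beyond slow driving.

Later [5], they applied an isoperimetric inequality to the same metric and obtained

$$
\eta\le 1-\frac{2\pi}{\tau}\Big[\sqrt{m/k}\,\Big]_{\rm av}. \tag{1}
$$

Here $m$ is the mass, $k$ is the stiffness, and the average is over the area enclosed in the Clausius diagram. Equation (1) holds to first order in $1/\tau$. Its authors expected it to persist at higher speeds, and asked whether a nonperturbative bound constrains all finite-time cycles.

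Related optimizations assume slow driving [6,7], small modulations [8] or weak friction [9,10]. Geometric bounds far from equilibrium are known for discrete systems, where they depend on the path [11]. The closest exact results concern a different machine, the overdamped Brownian gyrator, whose isoperimetric problem [12] was recently solved sharply [13].

In this Letter, we answer the question of Ref. [5] for the engine of Refs. [3,5]. We prove an exact bound for every periodic protocol and show that it cannot be improved at any cycle time or damping. Full proofs are in the Supplementary Material.

*Thermodynamic geometry.* We set $k_B=1$. The work output and the effective thermal energy uptake per cycle are [3,4]

$$
W=\frac12\oint k\,d\langle z^2\rangle,\qquad U=\oint T\,dS, \tag{2}
$$

where $z$ is the position, $T$ is the bath temperature and $S$ is the phase-space entropy. Their difference $A=U-W\ge0$ is the dissipated availability. As in Refs. [3–5], the efficiency of an engine ($W>0$) is $\eta=W/U$, which equals one for a reversible cycle.

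For slow driving, $A$ is approximately a quadratic action in the control velocities, defined by a metric $\mathbf g$. An optimally timed cycle of thermodynamic length $\mathcal L$ and quasistatic work $\mathcal W$ then has $1-\eta\approx\mathcal L^2/\mathcal W\tau$. Our bound will not use this approximation.

*Brownian working substance.* The particle obeys

$$
m\ddot z=-\zeta\dot z-k(t)z+\sqrt{2\zeta T(t)}\,\xi(t), \tag{3}
$$

with constant friction $\zeta>0$ and unit Gaussian white noise $\xi$. The controls $k$ and $T>0$ are $\tau$-periodic and piecewise continuous. Both may jump, and $k$ may be temporarily negative. We consider operation in a periodic steady state, which is a centered Gaussian.

We describe this state by its width and its phase-space area,

$$
\sigma=\sqrt{\langle z^2\rangle},\qquad J=\sqrt{\langle z^2\rangle\langle p^2\rangle-\langle zp\rangle^2},
$$

where $p=m\dot z$. The entropy is $S=\ln J+\text{const}$. The equations for the covariances are equivalent to (Sec. S1)

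$$
k=\frac{J^2}{m\sigma^4}-\frac{m\ddot\sigma+\zeta\dot\sigma}{\sigma},\qquad
T=\frac{J^2}{m\sigma^2}+\frac{J\dot J}{\zeta\sigma^2}. \tag{4}
$$

The first relation is a damped Ermakov–Pinney equation. Substituting into Eq. (2) gives, exactly,

$$
W=\mathcal W-A_\sigma,\qquad U=\mathcal W+A_J, \tag{5}
$$

$$
\mathcal W=\oint\frac{J\dot J}{m\sigma^2}dt,\qquad
A_\sigma=\zeta\oint\dot\sigma^2dt,\qquad
A_J=\oint\frac{\dot J^2}{\zeta\sigma^2}dt. \tag{6}
$$

Thus $A$ is the action of the metric $\zeta\,d\sigma^2+dJ^2/\zeta\sigma^2$. Inserting the equilibrium values $\sigma^2=T/k$ and $J=T\sqrt{m/k}$ recovers the tensor $\mathbf g$ of Ref. [3]. That metric is therefore exact when evaluated along the path of the state, rather than the path of the controls. This parallels the overdamped theory [14,15], and the dissipation rate is a rewriting of the known Gaussian entropy production [16].

*Efficiency bound at any speed.* Far from equilibrium, a bound on $k$ does not confine the state to the corresponding equilibrium region, because Eq. (4) contains $\dot\sigma$ and $\ddot\sigma$. The isoperimetric argument of Ref. [5] therefore no longer bounds $\eta$ in terms of the stiffness.

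An averaged constraint does survive. Multiplying the first of Eqs. (4) by $\sigma$ and integrating gives

$$
\frac{\oint J^2\sigma^{-3}dt}{m\oint\sigma\,dt}
=\frac{\oint k\sigma\,dt}{\oint\sigma\,dt}
\equiv m\omega_{\rm eff}^2 . \tag{7}
$$

If $k(t)\le k_{\max}\equiv m\omega_{\max}^2$, then $0<\omega_{\rm eff}\le\omega_{\max}$.

This one average is enough. In Sec. S2 we prove that any positive, nonconstant, $\tau$-periodic functions $\sigma$ and $J$ satisfy

$$
\left(\oint\frac{J\dot J}{\sigma^2}dt\right)^2<
\frac{\tau^2}{\pi^2}\,
\frac{\oint J^2\sigma^{-3}dt}{\oint\sigma\,dt}
\oint\dot\sigma^2dt\oint\frac{\dot J^2}{\sigma^2}dt . \tag{8}
$$

This weighted isoperimetric inequality allows curves of any size, including self-intersecting ones. By Eqs. (6) and (7), it states that

$$
\sqrt{A_\sigma A_J}>\frac{\pi}{\omega_{\rm eff}\tau}\,|\mathcal W| . \tag{9}
$$

The friction cancels in this product. It shifts dissipation between the two channels but cannot reduce both.

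Now define the increasing function

$$
\eta_*(x)=\left(\sqrt{1+\frac{\pi^2}{x^2}}-\frac{\pi}{x}\right)^2,
\quad\text{which satisfies}\quad 1-\eta_*=\frac{2\pi}{x}\sqrt{\eta_*}. \tag{10}
$$

An engine has $\mathcal W>0$, so neither $\sigma$ nor $J$ is constant. With $x=\omega_{\rm eff}\tau$, Eqs. (5), (9) and (10) give

$$
W-\eta_*U=(1-\eta_*)\mathcal W-A_\sigma-\eta_*A_J
\le(1-\eta_*)\mathcal W-2\sqrt{\eta_*A_\sigma A_J}<0 . \tag{11}
$$

This proves our first main result. **Every engine governed by Eq. (3) obeys**

$$
\boxed{\ \eta<\eta_*(\omega_{\rm eff}\tau)\le\eta_*(\omega_{\max}\tau).\ } \tag{12}
$$

In particular, operating at efficiency $\eta$ requires a cycle time

$$
\tau>2\pi\sqrt{\frac{m}{k_{\max}}}\;\frac{\sqrt\eta}{1-\eta}. \tag{13}
$$

Neither the friction nor the temperatures enter this speed limit.

*Maximally efficient engine.* We next construct cycles that approach the bound. Choose a temperature $T_0$, a frequency $\omega_0$ and an amplitude $0<a<1$. Write $\nu=2\pi/\tau$ and $q=\sqrt{1-a^2}$, and set

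$$
\eta_a=\eta_*\!\left(\frac{\omega_0\tau}{\sqrt q}\right),\qquad
b=\frac{\zeta a}{2m\omega_0}\sqrt{\frac q{\eta_a}} . \tag{14}
$$

With $c(t)=1-a\cos\nu t$ and $j(t)=1+b\sin\nu t$, the protocol is

$$
T(t)=T_0\,\frac jc\left(j+\frac{m\nu b}{\zeta}\cos\nu t\right), \tag{15}
$$

$$
k(t)=m\omega_0^2\frac{j^2}{c^2}+\frac{m\nu^2}{4}\left(1-\frac{q^2}{c^2}\right)-\frac{\zeta\nu a\sin\nu t}{2c}. \tag{16}
$$

Whenever $j$ and $T$ stay positive, this protocol has an exact periodic state with $W>0$ and efficiency exactly $\eta_a$ (Sec. S3).

Suppose that the apparatus allows $T_c\le T\le T_h$ and $k_{\min}\le k\le k_{\max}$, where $0<T_c<T_h$ and $0\le k_{\min}<k_{\max}$. Place $(T_0,m\omega_0^2)$ in the interior of this window. As $a\to0$, the controls converge uniformly to that point. For small $a$ the protocol is therefore admissible, and its periodic state is attracting.

Since $\eta_a>\eta_*(\omega_0\tau)$ and $\omega_0$ can be arbitrarily close to $\omega_{\max}$, we obtain our second main result. **For all $m,\zeta,\tau>0$ and every such window,**

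$$
\boxed{\ \sup_{\text{protocols of period }\tau}\eta=\eta_*(\omega_{\max}\tau).\ } \tag{17}
$$

By Eq. (12), the supremum is not attained.

*Engine performance.* For slow driving,

$$
\eta_*(\omega_{\max}\tau)=1-\frac{2\pi}{\omega_{\max}\tau}+\frac{2\pi^2}{(\omega_{\max}\tau)^2}+O(\tau^{-3}). \tag{18}
$$

The first two terms are the largest value allowed by Eq. (1). However, Eq. (10) shows that $\eta_*(x)>1-2\pi/x$ for every $x$. Equation (1) is thus correct to its stated order, but is exceeded by suitable cycles at every finite $\tau$. For a cycle lasting one natural period, $\tau=2\pi/\omega_{\max}$, it would forbid work extraction. The true limit there is $(3-\sqrt5)/2\approx0.38$.

We can also compare with the engines of Ref. [3] by evaluating closed-form expressions in the limit of long cycles (Sec. S4). We use the experimental parameters of that work: $m=0.545$ pg, $\zeta=7.51\ \mu$g/s, temperatures from 300 to 526 K, and stiffnesses from 2 to 20 pN/$\mu$m.

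| Cycle | $(1-\eta)\tau$ as $\tau\to\infty$ |
|---|---|
| Optimally timed Carnot cycle [3] | at least 11.4 ms |
| Hybrid cycle [3] | at least 4.9 ms |
| Eqs. (15)–(16), using nearly the full temperature range | 37 $\mu$s |
| Infimum over all cycles in the window, Eq. (17) | 33 $\mu$s |

At equal duration, the new cycle reduces $1-\eta$ by more than two orders of magnitude. It also delivers much less work per cycle than the Carnot cycle, so a comparison at equal power is relevant. If the durations are chosen to give the same small power, its value of $1-\eta$ is still about 27% below that of the optimally timed Carnot cycle.

*Discussion.* Equation (10) can be written as $\eta_*=(\sqrt{1+Z}-1)/(\sqrt{1+Z}+1)$ with $Z=x^2/\pi^2$. This is the classical form of the maximum efficiency of a linear energy converter [17]. Bauer, Brandner and Seifert [8] derived this form for weakly modulated periodic engines and studied an underdamped harmonic example. The small-amplitude limit of our cycles belongs to that theory. The new content of Eq. (12) is that no protocol of finite amplitude, however far from equilibrium, does better.

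Two other bounds follow. For a refrigerator ($U<0$), exchanging the roles of $A_\sigma$ and $A_J$ in Eq. (11) gives $|U|/|W|<\eta_*$, where $\eta_*=\eta_*(\omega_{\max}\tau)$. For an engine with $T_c\le T\le T_h$ and total heat inflow $Q_+$, the conventional efficiency satisfies (Sec. S1)

$$
\frac{W}{Q_+}<\frac{\eta_*(T_h-T_c)}{T_c+\eta_*(T_h-T_c)} . \tag{19}
$$

This is below the Carnot value at every finite $\tau$. We do not claim that Eq. (19) is sharp.

Our construction approaches the supremum in Eq. (17) as the work per cycle tends to zero. We have not determined the best efficiency when both the work and the duration are prescribed. The proof also uses constant friction and a harmonic potential. Whether Eq. (13) extends to anharmonic traps of bounded curvature remains open.

*Conclusion.* The best efficiency of a harmonic Brownian engine at fixed cycle time depends only on $\omega_{\max}\tau$ and is given by Eqs. (10) and (17). This limit holds at all speeds and dampings, and it is approached by smooth, explicit protocols for the stiffness and temperature.

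---

# Supplementary Material

## S1. Exact dynamics, work and heat

Write $X=\langle z^2\rangle$, $C=\langle zp\rangle$, $P=\langle p^2\rangle$ and $\gamma=\zeta/m$. Equation (3) gives

$$
\dot X=\frac{2C}{m},\qquad
\dot C=\frac Pm-kX-\gamma C,\qquad
\dot P=-2kC-2\gamma P+2\zeta T. \tag{S1}
$$

The stiffness cancels from the derivative of $J^2=XP-C^2$:

$$
\frac{d}{dt}J^2=-2\gamma J^2+2\zeta TX. \tag{S2}
$$

The variance $X$ cannot vanish identically, since Eq. (S1) would then force $C=P=T=0$. The periodic solution of Eq. (S2) is therefore strictly positive. Hence $J>0$ and $\sigma>0$ at all times. Moreover, $\sigma$ is $C^1$, and both $\dot\sigma$ and $J$ are continuous and piecewise $C^1$.

The first of Eqs. (S1) and the definition of $J$ give

$$
X=\sigma^2,\qquad C=m\sigma\dot\sigma,\qquad P=J^2/\sigma^2+m^2\dot\sigma^2. \tag{S3}
$$

Inserting these into the equation for $\dot C$ and into Eq. (S2) yields Eq. (4). The steps are reversible: smooth positive $\sigma$ and $J$ define, through Eqs. (S3) and (4), a solution of Eq. (S1).

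Using periodicity,

$$
W=\oint k\sigma\dot\sigma\,dt=\oint\frac{J^2\dot\sigma}{m\sigma^3}dt-A_\sigma,\qquad
U=\oint T\frac{\dot J}{J}dt=\mathcal W+A_J .
$$

Integration by parts turns the last integral in $W$ into $\mathcal W$, which proves Eq. (5).

The heat current into the particle is $\dot Q=\gamma(T-P/m)$. Equations (4) and (S3) give

$$
T\dot S-\dot Q=\zeta\dot\sigma^2+\frac{\dot J^2}{\zeta\sigma^2}\ge0,
$$

and the right side integrates to $U-W$. Let $Q_+=\oint\max(\dot Q,0)\,dt$. For $T_c\le T\le T_h$,

$$
U=\oint\Big(1-\frac{T_c}{T}\Big)T\dot S\,dt\le\Big(1-\frac{T_c}{T_h}\Big)(Q_++U-W).
$$

Thus $Q_+\ge W+UT_c/(T_h-T_c)$. Combining this with $U>W/\eta_*$ gives Eq. (19).

## S2. Proof of the weighted isoperimetric inequality

Let $\sigma$ and $J$ be positive, periodic and nonconstant, with $\sigma$ of class $C^1$ and $J$ continuous and piecewise $C^1$. Equation (8) is invariant under rescaling time, so we take $\tau=\pi$. An overline denotes the mean over one period. Define the positive constants

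$$
\alpha=\frac{\overline{\dot\sigma^2}}{2\overline\sigma},\qquad
s_*=\frac{\overline{(\sigma-\alpha)^2}}{4(\overline\sigma+\alpha)}. \tag{S4}
$$

We will subtract a total derivative $d(J^2/n^2)/dt$ from the integrand $2J\dot J/\sigma^2$ and complete a square, as in the classical Riccati method. The main task is to construct a suitable periodic function $n(t)$.

**Step 1: two known inequalities.** Let $f$ be real, $C^1$ and $\pi$-periodic. Then

$$
\overline{f^2}\le\overline{\dot f^2}\qquad\text{if $f$ has a zero}, \tag{S5}
$$

$$
\overline{f^2}-\overline{\dot f^2}\le\Big(\overline{f^{-2}}\Big)^{-1}\qquad\text{if } f>0. \tag{S6}
$$

The first is Wirtinger's inequality on an interval of length $\pi$ with vanishing end values. The second is due to Exner, Harrell and Loss [18], and we recall its short proof.

Put $h=1/\overline{f^{-2}}$ and $\dot\varphi=h/f^2$. The phase $\varphi$ advances by $\pi$ in one period, so $\psi=fe^{i\varphi}$ satisfies $\psi(t+\pi)=-\psi(t)$. Its Fourier series contains only the harmonics $e^{ilt}$ with $l$ odd. Hence

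$$
\overline{f^2}=\overline{|\psi|^2}\le\overline{|\dot\psi|^2}=\overline{\dot f^2}+h.
$$

**Step 2: orthogonal splittings of the width.** *Suppose that $\sigma=r+u$, where $r$ and $u$ are periodic and $C^1$, $\min u=0$, and $\overline{\dot r\dot u}=0$. Then $s=r+\alpha$ satisfies*

$$
s(t)\ge s_*\ \text{ for all }t,\qquad \overline{r^2}\le\Big(\overline{s^{-2}}\Big)^{-1}. \tag{S7}
$$

Orthogonality, the definition of $\alpha$, and Eq. (S5) applied to $u$ give

$$
\overline{\dot s^2}=\overline{\dot\sigma^2}-\overline{\dot u^2}\le2\alpha(\overline r+\overline u)-\overline{u^2}.
$$

Since $\overline{s^2}=\overline{r^2}+2\alpha\overline r+\alpha^2$, it follows that

$$
D\equiv\overline{s^2}-\overline{\dot s^2}\ \ge\ \overline{r^2}+\overline{(u-\alpha)^2}\ \ge\ \tfrac12\overline{(\sigma-\alpha)^2}>0. \tag{S8}
$$

By Eq. (S5), $s$ has no zero. It equals $\sigma+\alpha>0$ where $u$ vanishes, so it is positive everywhere. Equations (S6) and (S8) now give the second claim in Eq. (S7).

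For the first claim, fix $t_0$ and apply Eq. (S5) to $s-s(t_0)$. Because $s\le\sigma+\alpha$, this gives

$$
D\le2s(t_0)\overline s-s(t_0)^2\le2s(t_0)(\overline\sigma+\alpha).
$$

Comparison with Eq. (S8) yields $s(t_0)\ge s_*$.

**Step 3: construction of $n(t)$.** For $n>0$ and $y>-\alpha$, define

$$
G(n,y)=\frac{y^2}{n}-2n+\frac{n^3}{(y+\alpha)^2}.
$$

*For every $\mu>0$ there is a positive, periodic $C^1$ function $n(t)$ such that*

$$
2\dot n+\mu\,G(n,\sigma)\le0\quad\text{for all }t. \tag{S9}
$$

We use Schaefer's fixed-point theorem [19]. It states that a continuous compact map $K$ of a Banach space into itself has a fixed point, provided that the solutions of $u=\theta K[u]$ with $0\le\theta\le1$ form a bounded set.

We work with continuous $\pi$-periodic functions in the supremum norm. Given such a function $u$, set

$$
r=\sigma-u,\qquad \tilde s=\max(r+\alpha,s_*),\qquad n_0=\Big(\overline{\tilde s^{-2}}\Big)^{-1/2},\qquad
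F=\frac{r^2}{n_0}-2n_0+\frac{n_0^3}{\tilde s^2}.
$$

Let $K[u]$ be the unique periodic function with

$$
\frac{d}{dt}K[u]=-\frac\mu2\,(F-\overline F),\qquad\min K[u]=0. \tag{S10}
$$

We have $\tilde s\ge s_*$ and $s_*\le n_0\le\max\tilde s$. Hence $K$ is continuous, and $F$ is uniformly bounded when $u$ ranges over a bounded set. The Arzelà–Ascoli theorem then shows that $K$ is compact.

Suppose that $u=\theta K[u]$ with $0\le\theta\le1$. Then $u$ is $C^1$ and $\min u=0$. Since $n_0$ and $\overline F$ do not depend on time, $\dot u(t)=\Phi(r(t))$ for a continuous function $\Phi$. The product $\dot r\dot u$ is therefore the derivative of a periodic function, and

$$
\overline{\dot r\dot u}=0. \tag{S11}
$$

It follows that $\overline{\dot u^2}\le\overline{\dot\sigma^2}$, and so $0\le u\le\pi\big(\overline{\dot\sigma^2}\big)^{1/2}$. This bound is independent of $\theta$, so $K$ has a fixed point $u$.

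By Eq. (S11), Step 2 applies to this fixed point. The truncation is thus inactive: $\tilde s=s=r+\alpha$ and $F=G(n_0,r)$. Step 2 also gives $\overline{r^2}\le n_0^2$, so

$$
\overline F=\frac{\overline{r^2}-n_0^2}{n_0}\le0. \tag{S12}
$$

Now put $n=n_0+u>0$. Since $u\ge0$,

$$
\frac{(r+u)^2}{n_0+u}\le\frac{r^2}{n_0}+u,\qquad
\frac{(n_0+u)^3}{(s+u)^2}\le\frac{n_0^3}{s^2}+u. \tag{S13}
$$

The first inequality is convexity of the square at the points $r/n_0$ and $1$, with weights proportional to $n_0$ and $u$. The second is convexity of the cube at the positive points $n_0/s$ and $1$, with weights proportional to $s$ and $u$.

Adding the two inequalities and subtracting $2(n_0+u)$ gives $G(n,\sigma)\le G(n_0,r)=F$. Therefore

$$
2\dot n=-\mu F+\mu\overline F\le-\mu\,G(n,\sigma),
$$

which is Eq. (S9).

**Step 4: completing the square.** Write

$$
I=\oint\frac{J\dot J}{\sigma^2}dt,\qquad
B=\oint\frac{\dot J^2}{\sigma^2}dt,\qquad
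M=\oint J^2\left[\frac1{\sigma^2}-\frac1{(\sigma+\alpha)^2}\right]dt .
$$

Both $B$ and $M$ are positive. Fix $\mu>0$ and take $n$ from Step 3. Subtracting $\oint d(J^2/n^2)=0$ and using $2vw\le v^2/\mu+\mu w^2$ with $v=\dot J/\sigma$, we find

$$
\begin{aligned}
2I&=\oint\left[2J\dot J\Big(\frac1{\sigma^2}-\frac1{n^2}\Big)+\frac{2J^2\dot n}{n^3}\right]dt\\
&\le\frac B\mu+\oint J^2\left[\mu\Big(\frac1{\sigma^2}-\frac2{n^2}+\frac{\sigma^2}{n^4}\Big)+\frac{2\dot n}{n^3}\right]dt\\
&=\frac B\mu+\mu M+\oint\frac{J^2}{n^3}\big[2\dot n+\mu G(n,\sigma)\big]dt\ \le\ \frac B\mu+\mu M .
\end{aligned} \tag{S14}
$$

Choosing $\mu=\sqrt{B/M}$ gives $I\le\sqrt{BM}$. Reversing time changes the sign of $I$ and preserves $\alpha$, $B$ and $M$, so $I^2\le BM$.

Finally, strict convexity gives $\sigma^{-2}-(\sigma+\alpha)^{-2}<2\alpha\sigma^{-3}$. Hence

$$
I^2<2\alpha B\oint\frac{J^2}{\sigma^3}dt
=\frac{\oint\dot\sigma^2dt}{\oint\sigma\,dt}\;B\oint\frac{J^2}{\sigma^3}dt .
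$$

This is Eq. (8) with $\tau=\pi$. ∎

## S3. Exact efficiency of the new cycles

With $c$ and $j$ as in the main text, take

$$
\sigma^2=\frac{T_0}{m\omega_0^2}\,c(t),\qquad J=\frac{T_0}{\omega_0}\,j(t). \tag{S15}
$$

Then

$$
\frac{\dot\sigma}{\sigma}=\frac{\nu a\sin\nu t}{2c},\qquad
\frac{\ddot\sigma}{\sigma}=\frac{\nu^2}{4}\left(\frac{q^2}{c^2}-1\right),
$$

and Eq. (4) becomes Eqs. (15) and (16).

Put $\phi=\nu t$. From $\int_0^{2\pi}d\phi/c=2\pi/q$ we obtain

$$
\int_0^{2\pi}\frac{\cos\phi}{c}d\phi=\frac{2\pi(1-q)}{aq},\quad
\int_0^{2\pi}\frac{\sin^2\phi}{c}d\phi=\frac{2\pi(1-q)}{a^2},\quad
\int_0^{2\pi}\frac{\cos^2\phi}{c}d\phi=\frac{2\pi(1-q)}{a^2q}.
$$

The integral of $\sin\phi\cos\phi/c$ vanishes by symmetry. Equation (6) then gives

$$
\mathcal W=\frac{2\pi T_0b(1-q)}{aq},\qquad
A_\sigma=\frac{\pi^2\zeta T_0(1-q)}{m\omega_0^2\tau},\qquad
A_J=\frac{4\pi^2mT_0b^2(1-q)}{\zeta\tau a^2q}. \tag{S16}
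$$

Consequently, $\sqrt{A_\sigma A_J}=\pi\sqrt q\,\mathcal W/(\omega_0\tau)$. The choice of $b$ in Eq. (14) makes $A_\sigma=\eta_aA_J$. By Eq. (10),

$$
A_\sigma+\eta_aA_J=2\sqrt{\eta_aA_\sigma A_J}=(1-\eta_a)\mathcal W .
$$

Equation (5) now gives $W=\eta_aU>0$.

It remains to check stability. As $a\to0$ with the other parameters fixed, $b=O(a)$, so $(T,k)\to(T_0,m\omega_0^2)$ uniformly. At $a=0$, the Floquet multipliers of $m\ddot z+\zeta\dot z+kz=0$ lie strictly inside the unit circle. By continuity they remain inside for small $a$. The state (S15) is then the unique, attracting periodic state.

## S4. Comparison with the Carnot and hybrid cycles

All estimates in this section refer to $\tau\to\infty$, and energies are expressed in kelvin.

The Carnot and hybrid cycles of Ref. [3] both pass through $(T,k)=(300\text{ K},\,2\text{ pN}/\mu\text{m})$ and $(526.2\text{ K},\,20\text{ pN}/\mu\text{m})$. Let $\sigma_+$ and $\sigma_-$ be the equilibrium widths at these two corners. Keeping only the term $\zeta\,d\sigma^2$ in the metric gives

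$$
\mathcal L^2\ge4\zeta(\sigma_+-\sigma_-)^2\approx1.522\text{ K s}.
$$

The entropy change along the hot isotherm is $\Delta S=\tfrac12\ln3.25$. For the Carnot cycle, $\mathcal W=(T_h-T_c)\Delta S\approx133.3$ K, so $\mathcal L^2/\mathcal W\ge11.4$ ms.

The hybrid cycle replaces the cold isotherm by a geodesic. The metric is independent of $J$, so $\dot J/\sigma^2$ is conserved along that stroke and the entropy decreases throughout it. Hence $\mathcal W\le T_h\Delta S\approx310.1$ K, and $\mathcal L^2/\mathcal W\ge4.9$ ms.

For our cycle, $2\pi/\omega_{\max}\approx32.8\ \mu$s. Choose $T_0=405$ K, $\omega_0=\omega_{\max}/1.14$ and $b=0.139$, which corresponds to $a\approx3.39\times10^{-3}$. The temperature then ranges from 300.2 to 525.4 K, and the stiffness from 11.4 to just under 20 pN/$\mu$m. Equations (14) and (S16) give $(1-\eta)\tau\approx37.4\ \mu$s and $\mathcal W\approx0.60$ K.

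At a given small power $\mathcal W/\tau$, the loss $1-\eta$ is proportional to $(1-\eta)\tau/\mathcal W$. This coefficient is $6.24\times10^{-5}$ s/K for our cycle and at least $8.56\times10^{-5}$ s/K for the Carnot cycle, which gives the reduction quoted in the main text.
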